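# A short proof of Dehornoy's theorem on Tamari lattices and the symmetric Thompson monoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dehornoy proved that the tree rotations in Thompson's group $F$ generate a monoid that is presented by squares and pentagons, has $F$ as its group of fractions, and is a lattice containing all Tamari lattices. We give a short, self-contained proof. To each element of $F$ we attach a function on the dyadic rationals, and a rotation lowers exactly one value of this function. A greedy choice of that value gives the lattice property, and sorting gives the presentation. We also improve the constant in Dehornoy's application to chains from $12$ to $6$.

## 1. The theorem

An *address* is a finite word in $0,1$. Let $I_\emptyset=[0,1]$, let $I_{\alpha0}$ and $I_{\alpha1}$ be the left and right halves of $I_\alpha$, and let $m_\alpha$ be its midpoint. Then $\alpha\mapsto m_\alpha$ is a bijection onto the set $D$ of dyadic rationals in $(0,1)$.

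Let $\mathcal T_n$ be the set of binary trees with $n$ internal nodes. The *rotation at $\alpha$* replaces a subtree $U(VW)$ at address $\alpha$ by $(UV)W$. It is possible exactly when $\alpha1$ is an internal node. In the *Tamari order*, $T\le T'$ means that a sequence of rotations leads from $T$ to $T'$. We write $\operatorname{dist}^+(T,T')$ for the least length of such a sequence, and $\operatorname{dist}(T,T')$ for the least length when inverse rotations are also allowed. Splitting the last leaf embeds $\mathcal T_n$ in $\mathcal T_{n+1}$, and $\mathcal T_\infty$ is the direct limit.

The leaves $\alpha$ of a tree subdivide $[0,1]$ into intervals $I_\alpha$. For $T,T'\in\mathcal T_n$, let $\varphi(T,T')$ be the increasing homeomorphism that maps the $i$th leaf interval of $T'$ affinely onto that of $T$, for every $i$. Thompson's group $F$ consists of all these maps, under composition [2, §2]. This description is the only result we import.

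Let $a_\alpha\in F$ be the identity outside $I_\alpha$ and map
$$I_{\alpha00},\ I_{\alpha01},\ I_{\alpha1}\quad\text{affinely onto}\quad I_{\alpha0},\ I_{\alpha10},\ I_{\alpha11},$$
respectively. Put $a=a_\emptyset$. Directly from the definitions,
$$\varphi(T,T')\varphi(T',T'')=\varphi(T,T''),\qquad \varphi(T,T')=a_\alpha\ \text{ if the rotation at $\alpha$ takes $T$ to $T'$.}\tag{1}$$
(Dehornoy composes in the opposite order and uses the inverse maps. Inversion is an isomorphism between the two conventions and matches the generators.)

The *symmetric Thompson monoid* $M=F^+_{\rm sym}$ is the submonoid of $F$ generated by all $a_\alpha$. For $f,g\in F$, write $f\preccurlyeq g$ if $f^{-1}g\in M$. On $M$ this is left divisibility. Put $\operatorname{Div}(g)=\{f:1\preccurlyeq f\preccurlyeq g\}$. Let $R$ be the following family of relations:

- **(R1)** $a_\alpha a_\beta=a_\beta a_\alpha$ if neither address is a prefix of the other;
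- **(R2)** $a_{\alpha0\gamma}a_\alpha=a_\alpha a_{\alpha00\gamma}$, $\quad a_{\alpha10\gamma}a_\alpha=a_\alpha a_{\alpha01\gamma}$, $\quad a_{\alpha11\gamma}a_\alpha=a_\alpha a_{\alpha1\gamma}$;
- **(R3)** $a_\alpha a_\alpha=a_{\alpha1}a_\alpha a_{\alpha0}$.

These hold in $F$. In (R1) the supports are disjoint. For (R2), if $a_\alpha$ maps $I_\beta$ affinely onto $I_\delta$, then $a_\alpha a_\beta a_\alpha^{-1}=a_\delta$. Both sides of (R3) take a subtree $U(V(WX))$ to $((UV)W)X$, so (1) applies.

**Theorem.**

**(a)** $F=MM^{-1}=M^{-1}M$.

**(b)** $(F,\preccurlyeq)$ is a lattice, and $M$ is a sublattice. Thus any two elements of $M$ have a greatest common left divisor and a least common right multiple.

**(c)** The generators $a_\alpha$ and the relations $R$ present $M$ as a monoid and $F$ as a group.

**(d)** For $n\ge1$ there is an order isomorphism $\mathcal T_n\to\operatorname{Div}(a^{n-1})$ that turns the rotation at $\alpha$ into right multiplication by $a_\alpha$. Hence $\mathcal T_n$ is a lattice whose meet and join are the gcd and lcm of $M$. Also $\mathcal T_\infty\cong\bigcup_n\operatorname{Div}(a^n)$.

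**(e)** For every $n\ge2$ there are $T<T'$ in $\mathcal T_n$ with $\operatorname{dist}(T,T')<\frac6n\operatorname{dist}^+(T,T')$. The inclusion $M\subset F$ is not quasi-isometric for the word lengths in the $a_\alpha$.

### Previous results

The theorem is due to Dehornoy [6, Propositions 3.2, 3.9, 3.11, 5.8, 5.12], building on [3, 4]. There (b) is stated for $M$, and the inequality in (e) is proved for even $n$ with $12$ in place of $6$. The failure of quasi-isometry is also noted in [5, §2].

The proof in [6] starts from a known presentation of $F$ and studies the abstract monoid defined by $R$ by subword reversing. It proves that reversing is complete, using a superadditive weight and a condition on all triples of generators. It deduces cancellativity on both sides, proves that reversing terminates by closing up an enlarged generating family, and applies Ore's theorem. The lattice property then comes from the general theory of reversing. I know of no simpler published proof of the whole theorem.

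Two related results on finite trees are older. The posets $\mathcal T_n$ are lattices [7]; the standard short proof uses the bracket vectors of Huang and Tamari [8], and another proof is in [11]. The counterpart of (c) is Laplaza's coherence theorem [9] for a non-invertible associator, which refines that of Mac Lane [10].

### What is new

We extend bracket vectors to a function $\lambda_f$ defined for every $f\in F$, by conjugating one fixed map. The whole argument then takes place inside the group. Cancellativity is automatic, and no transfer between trees of different sizes is needed for (b) or (c). There are two main steps.

1. One greedy argument (Lemma 3) gives an explicit divisibility test and a formula for gcds at the same time.
2. One observation about two adjacent letters (Lemma 4) gives the presentation and a normal form, independently of the lattice property.

We use no reversing, confluence check, Ore theorem or prior presentation of $F$. Nor do we use the finite lattice and coherence theorems. The constant in (e) is improved by an example in which all increasing paths have the same length, so that no minimization is required.

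Two ideas are borrowed. Encoding a tree by the ends of its brackets, and comparing these coordinatewise, comes from [8]; the covering relation of [5, 6] carries the same information. Labelling a rotation by the coordinate it changes, and singling out monotone chains, is in the spirit of Björner and Wachs [1, §9].

## 2. Fractions

Define the right and left combs by $C_0=L_0=\bullet$, $C_n=\bullet\,C_{n-1}$ and $L_n=L_{n-1}\,\bullet$. Every $T\in\mathcal T_n$ satisfies $T\le L_n$: rotate at the root until the right subtree is a leaf, then continue in the left subtree. By mirror symmetry, $C_n\le T$. By (1),
$$\varphi(T,T')=\varphi(T,L_n)\,\varphi(T',L_n)^{-1}=\varphi(C_n,T)^{-1}\varphi(C_n,T'),$$
and the four maps $\varphi$ involving a comb lie in $M$. This proves **(a)**.

Applying (a) to $f^{-1}g$ shows that any $f,g\in F$ have a common upper bound and a common lower bound for $\preccurlyeq$.

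## 3. The bracket function

Define $\lambda:D\to D\cup\{0\}$ by $\lambda(m_\alpha)=\min I_\alpha$. This map erases the last $1$ of a finite binary expansion. For $f\in F$ put
$$\lambda_f=f\circ\lambda\circ f^{-1}.$$
We compare these functions pointwise. Since $\lambda_{hf}=h\circ\lambda_f\circ h^{-1}$ and $h$ is increasing, the relation $\lambda_f\ge\lambda_g$ is invariant under left multiplication of $f$ and $g$. So is the relation $f\preccurlyeq g$.

Picture $f$ as the complete infinite binary tree in which the node $\alpha$ has *key* $f(m_\alpha)$ and *interval* $f(I_\alpha)$. Each $x\in D$ occurs once as a key, and $\lambda_f(x)$ is the left end of its interval. A key cuts its interval into the intervals of its two children. The keys interior to the interval of a node are those at or below that node.

**Lemma 1.** *Let $f\in F$.*

1. *If $x,y\in D$ and $\lambda_f(x)<y<x$, then $\lambda_f(x)\le\lambda_f(y)$.*
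2. *The function $\lambda_f$ determines $f$.*
3. *If $f=\varphi(T,T')$, then $\lambda_f=\lambda$ except possibly at the finitely many keys $f(m_\alpha)$ with $\alpha$ an internal node of $T'$.*
4. *Put $y=f(m_\alpha)$ and $x=f(m_{\alpha1})$. Then $\lambda_{fa_\alpha}$ differs from $\lambda_f$ only at $x$, where the value drops from $y$ to $\lambda_f(y)<y$.*

*Proof.* (1) The key $y$ lies below $x$ in the tree, so its interval is contained in that of $x$.

(2) The key $x$ of a node with interval $[u,v]$ is the largest $z<v$ with $\lambda_f(z)=u$, because $\lambda_f(z)\ge x$ for $x<z<v$. So $\lambda_f$ determines all keys, from the root down. Hence it determines $f$ on the dense set $D$.

(3) If $\alpha$ is at or below a leaf of $T'$, then $f$ maps $I_\alpha$ affinely onto some $I_\beta$. The node $\alpha$ then has key $m_\beta$ and interval $I_\beta$.

(4) By the definition of $a_\alpha$, the tree of $fa_\alpha$ comes from that of $f$ by the following change at $\alpha$.

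```
      y                   x
     / \                 / \
    U   x      -->      y   W
       / \             / \
      V   W           U   V
```

The intervals $[u,v]$ of $y$ and $[y,v]$ of $x$ become $[u,x]$ and $[u,v]$. Every other key keeps its interval. ∎

A *word* will mean a word in the letters $a_\alpha$, without inverses. From any starting point in $F$, a word spells a *path* of steps $f\to fa_\alpha$. Give this step the *label* $f(m_{\alpha1})$. A step is determined by its starting point and its label. Lemma 1(4) gives:

> $(\ast)$ Along a path from $f$ to $g$ the bracket function decreases, and the labels that occur are exactly the points where $\lambda_f$ and $\lambda_g$ differ.

**Lemma 2.** *For each $g\in F$, only finitely many words $w$ satisfy $\lambda_w\ge\lambda_g$.*

*Proof.* By Lemma 1(3), choose $N$ so that $\lambda_g=\lambda$ outside $X=2^{-N}\mathbb Z\cap(0,1)$. By $(\ast)$, the path spelled by $w$ from $1$ has all its labels in $X$. The function $\lambda$ maps $X$ into $X\cup\{0\}$, and by Lemma 1(4) every step preserves this property. So every step lowers the nonnegative sum of the values on $X$ by at least $2^{-N}$. The label sequences therefore have bounded length, and their entries lie in the finite set $X$. ∎

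## 4. The lattice

**Lemma 3.** *Let $S\subset F$ be finite and nonempty, and let $\mu=\max_{g\in S}\lambda_g$. If $\lambda_f\ge\mu$, then $\mu=\lambda_h$ for some $h\succcurlyeq f$.*

*Proof.* By left invariance, assume $f=1$. By Lemma 2 there is a longest word whose value $h$ satisfies $\lambda_h\ge\mu$. Suppose $\lambda_h\ne\mu$. By Lemma 1(3) there is a largest $x$ with $\lambda_h(x)>\mu(x)$. Put $y=\lambda_h(x)$. Then
$$\lambda_g(x)<y<x\qquad\text{for all }g\in S.\tag{2}$$
In particular $y>0$, so $y=h(m_\alpha)$ for some $\alpha$. In the tree of $h$, the nodes whose intervals begin at $y$ are $\alpha1,\alpha10,\alpha100,\dots$. One of their keys is $x$, and the largest is $x'=h(m_{\alpha1})$.

Suppose $x<x'$. By the maximality of $x$, some $g\in S$ has $\lambda_g(x')=\lambda_h(x')=y<x<x'$. Lemma 1(1) then gives $\lambda_g(x)\ge y$, contrary to (2).

So $x=x'$, and $\lambda_{ha_\alpha}$ differs from $\lambda_h$ only at $x$. For every $g\in S$, (2) and Lemma 1(1) give
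$$\lambda_g(x)\le\lambda_g(y)\le\lambda_h(y)=\lambda_{ha_\alpha}(x).$$
Thus $\lambda_{ha_\alpha}\ge\mu$, which contradicts the choice of a longest word. ∎

*Proof of* **(b)**. Lemma 3 with $S=\{g\}$, together with Lemma 1(2) and $(\ast)$, gives
$$f\preccurlyeq g\iff\lambda_f\ge\lambda_g.\tag{3}$$
In particular $\preccurlyeq$ is a partial order. Any $f,g\in F$ have a common lower bound. Applying Lemma 3 to that bound and to $S=\{f,g\}$ shows that $\max(\lambda_f,\lambda_g)$ is the bracket function of an element of $F$. By (3), that element is the meet:
$$\lambda_{f\wedge g}=\max(\lambda_f,\lambda_g).$$

Now let $k$ be a common upper bound of $f$ and $g$. By Lemma 2 and left invariance, only finitely many common upper bounds are $\preccurlyeq k$. Their meet $j$ is a common upper bound. Any other common upper bound $k'$ satisfies $j\preccurlyeq k\wedge k'\preccurlyeq k'$, so $j$ is the join.

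Finally, $M=\{f:f\succcurlyeq1\}$ is closed under meets and joins. ∎

## 5. The presentation

**Lemma 4.** *Suppose that consecutive steps $f\to fa_\alpha\to fa_\alpha a_\beta$ have labels $x<x'$. Then one relation of $R$ replaces them by a path whose first label is $x'$.*

*Proof.* We have $x=f(m_{\alpha1})=fa_\alpha(m_\alpha)$ and $x'=fa_\alpha(m_{\beta1})$. So $m_\alpha<m_{\beta1}$, which rules out $\beta=\alpha0$ and $\alpha=\beta1$. It suffices to find a relation $a_\alpha a_\beta=a_\delta\cdots$ with $m_{\delta1}=a_\alpha(m_{\beta1})$.

- If $\beta=\alpha$, use (R3), with $\delta=\alpha1$. Indeed $a_\alpha(m_{\alpha1})=m_{\alpha11}$.
- If $\alpha$ is a proper prefix of $\beta$, then $\beta$ is $\alpha00\gamma$, $\alpha01\gamma$ or $\alpha1\gamma$. Use (R2), where $a_\alpha$ maps $I_\beta$ affinely onto $I_\delta$.
- Otherwise, either neither address is a prefix of the other, or $\alpha$ is $\beta0\gamma$, $\beta10\gamma$ or $\beta11\gamma$. Use (R1) or (R2), with $\delta=\beta$. Here $\alpha$ is not a prefix of $\beta1$, so $a_\alpha$ fixes $m_{\beta1}$. ∎

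*Proof of* **(c)**. Call a path *sorted* if its labels weakly decrease. There is at most one sorted path from $f$ to $g$. Indeed, by $(\ast)$ it is empty if $f=g$, and otherwise its first label is the largest point where $\lambda_f$ and $\lambda_g$ differ. This determines the first step, and inductively all the others.

Let $w$ be a word representing $g\in M$, viewed as a path from $1$. By Lemma 2, only finitely many words are $R$-equivalent to $w$. Choose one whose label sequence is lexicographically largest. By Lemma 4 it is sorted. So all words representing $g$ are $R$-equivalent to the same word, and $R$ presents $M$.

Let $G$ be the group presented by $R$. By (a), it maps onto $F$. For any words $u,v$, part (a) and the monoid presentation give words $u',v'$ with $uv'=vu'$ in $G$, that is, $u^{-1}v=v'u'^{-1}$. Hence every element of $G$ has the form $uv^{-1}$. If such an element is trivial in $F$, then $u=v$ in $M$, and therefore in $G$. So $G\cong F$. ∎

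## 6. The Tamari lattices

Fix $n\ge1$, and define $\Phi(T)=\varphi(C_n,T)$ for $T\in\mathcal T_n$. This map is injective. By (1), it turns the rotation at $\alpha$ into right multiplication by $a_\alpha$. We have $\Phi(C_n)=1$ and $\Phi(L_n)=a^{n-1}$, since $n-1$ rotations at the root take $C_n$ to $L_n$.

Put $t_i=1-2^{-i}$, so that $C_n$ subdivides $[0,1]$ at $t_1,\dots,t_n$. In the tree of $\Phi(T)$, the internal nodes of $T$ have the keys $t_1,\dots,t_n$, from left to right.

**Lemma 5.** *Every path from $\Phi(T)$ to $\Phi(T')$ is the image of a sequence of rotations from $T$ to $T'$.*

*Proof.* By Lemma 1(3) and $(\ast)$, all labels are among $t_1,\dots,t_n$. So if the first letter is $a_\alpha$, then $\alpha1$ is an internal node of $T$, and the first step is the image of a rotation. Induct on the length. ∎

*Proof of* **(d)**. By Lemma 5, $T\le T'$ if and only if $\Phi(T)\preccurlyeq\Phi(T')$. Since $C_n\le T\le L_n$, the image of $\Phi$ lies in $\operatorname{Div}(a^{n-1})$. Conversely, every divisor of $a^{n-1}$ lies on a path from $\Phi(C_n)$ to $\Phi(L_n)$, so it is in the image by Lemma 5. As an interval of the lattice $M$, the set $\operatorname{Div}(a^{n-1})$ is a sublattice.

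Splitting the last leaves of $C_n$ and $T$ turns $C_n$ into $C_{n+1}$ and leaves $\varphi(C_n,T)$ unchanged. So the isomorphisms pass to the limit $\mathcal T_\infty$. ∎

*Proof of* **(e)**. For $T\in\mathcal T_n$, define $b(T)=(b_1,\dots,b_n)$ by $\lambda_{\Phi(T)}(t_i)=t_{b_i}$. Thus $b_i$ counts the leaves to the left of the subtree rooted at the $i$th internal node. By Lemma 1(4), a rotation lowers a single entry from some value $j\ge1$ to $b_j$.

Write $n=p+q$ with $p,q\ge1$, and take
$$T=\bullet(\bullet(\cdots(\bullet\,L_q))),\qquad T'=(((C_p\,\bullet)\cdots)\bullet)\bullet,$$
with $p$ leaves before $L_q$ and $q$ leaves after $C_p$. (Trees of this shape are used in [5] to study ordinary rotation distance.) Then
$$b(T)=(0,1,\dots,p-1,\underbrace{p,\dots,p}_{q}),\qquad b(T')=(0,1,\dots,p-1,\underbrace{0,\dots,0}_{q}).$$
By (3) and (d), $T<T'$. Along any sequence of rotations from $T$ to $T'$, the first $p$ entries stay fixed. So each rotation lowers one of the last $q$ entries from some $j\le p$ to $b_j=j-1$. Every such sequence therefore has length exactly $pq$.

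Inverse rotations give a shortcut:

1. $q-1$ inverse rotations turn the subtree $L_q$ into $C_q$, and hence $T$ into $C_n$.
2. The $p$ rotations at $1^{p-1},\dots,1,\emptyset$ turn $C_n$ into the tree $C_p\,C_{q-1}$.
3. $q-1$ rotations at the root turn this tree into $T'$.

Hence $\operatorname{dist}(T,T')\le p+2q-2$. With $p=\lceil n/2\rceil$ and $q=\lfloor n/2\rfloor$ we get
$$\operatorname{dist}(T,T')\le\frac{3n}2-2<\frac6n\cdot\frac{n^2-1}4\le\frac6n\operatorname{dist}^+(T,T').$$

Finally, take $p=q$. By Lemma 5, the element $\varphi(T,T')$ has length $p^2$ in $M$. Its length in $F$ is at most $3p-2$. So the inclusion is not quasi-isometric. ∎

This completes the proof of the theorem.

## 7. Consequences of the proof

**Membership.** By (3), the monoid has the explicit description
$$M=\{f\in F:\ f(\lambda(x))\le\lambda(f(x))\text{ for all }x\in D\}.$$

**Normal form.** By Section 5, each element of $M$ is represented by exactly one word $a_{\alpha_1}\cdots a_{\alpha_\ell}$ with $m_{\alpha_i}\ge m_{\alpha_{i+1}1}$ for all $i<\ell$. Each $f\in F$ then has a canonical expression $uv^{-1}$, where $u$ and $v$ are the sorted words for $1\vee f$ and $f^{-1}(1\vee f)$. This differs from the Polish normal form of [6].

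**Sharpness.** The order $1/n$ in (e) is optimal. A rotation lowers $\sum_i b_i$ by at least $1$ and at most $n-1$. Hence $\operatorname{dist}^+(T,T')\le(n-1)\operatorname{dist}(T,T')$ whenever $T\le T'$.
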